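\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amsfonts,amssymb,amsthm,indentfirst}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks

\begin{document}

\title{\textbf{Absence of finite-time blowup in the original Keller-Segel model with density-suppressed motility}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract.}
In the chemotaxis model derived by Keller and Segel in 1971, cells have diffusivity $\gamma(v)$ and sensitivity $(\alpha-1)\gamma'(v)$, where $\alpha$ measures the distance between their receptors. A large-data theory in arbitrary dimension has been developed for the limiting case $\alpha=0$. We prove that classical solutions are global for every $0<\alpha<2$, in every dimension and for arbitrarily large data, when $\gamma$ belongs to a class containing all decreasing log-convex functions. The result covers the parabolic-elliptic system, and the fully parabolic system if cells do not diffuse faster than the signal. Moreover, any superlinear logistic damping makes all solutions bounded. Without damping, exponential motility leads to blowup at infinite time for every $0<\alpha<1$. The proof rests on a pointwise identity showing that a weighted power of the cell density is a subsolution of the equation with $\alpha=0$.

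\section{Introduction and main results}

Starting from a random walk in which the frequency of steps depends on a chemical concentration, Keller and Segel \cite{KS} obtained the cell flux in the system
\begin{equation}\label{KS}
\begin{cases}
u_t=\nabla\cdot(\gamma (v)\nabla u-u\phi(v)\nabla v),&x\in\Omega,\ t>0,\\
\tau v_t=\Delta v-v+u,&x\in\Omega,\ t>0,
\end{cases}
\qquad \phi(v)=(\alpha-1)\gamma'(v).
\end{equation}
Here $u$ is the density of the cells, $v$ is the concentration of the signal they secrete, and $\tau\geq0$ is a relaxation time. The number $\alpha$ is the distance between the receptors of a cell divided by the length of a step. If the signal suppresses motility, that is $\gamma'<0$, then it attracts cells for $\alpha<1$ and repels them for $\alpha>1$. Throughout the paper $\Omega\subset\mathbb R^n$ is a smooth bounded domain and the boundary conditions are of homogeneous Neumann type.

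Replacing $\gamma$ and $\phi$ by positive constants gives the minimal model, whose solutions may blow up in finite time (see e.g. \cite{Wi13}). It is a basic question whether such singularities occur in \eqref{KS} itself. What is known depends strongly on whether $\alpha$ vanishes.

{\bf Case of $\alpha=0$}. A cell then has a single receptor (local sensing), and the first equation becomes
\begin{equation}\label{local}
u_t=\Delta(\gamma(v)u),
\end{equation}
which is also used to model stripe formation by bacteria \cite{Fu}. Tao and Winkler \cite{TW17} exploited this form by duality. Fujie and Jiang \cite{FJ1,FJ2} discovered that applying $(I-\Delta)^{-1}$ to \eqref{local} leads to a pointwise bound for $v$. By this method, solutions are now known to be global in all dimensions for decreasing $\gamma$ \cite{FS1,JL,JLZ}, and bounded for $\gamma(v)=v^{-k}$ with $k<\frac{n}{(n-2)_+}$ \cite{FS2,JL}. For $\gamma(v)=e^{-\chi v}$ there are unbounded solutions, but their blowup is delayed to infinite time \cite{BLT,FJ1,FJ2,FS1,JW1}.

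The effect of a source $au-bu^\sigma$ was studied in \cite{JKW} for $n=\sigma=2$. Lyu and Wang \cite{LW} asked how strong this damping has to be in general. For $\tau=0$ they proved boundedness if $n\leq2$ and $\sigma>1$, if $\sigma>2$, or if $\sigma=2$ and $b$ is large. Slightly superlinear damping was later shown to suffice for $n\leq3$ \cite{LJ,XJ}.

{\bf Case of $\alpha>0$}. Now a cell compares concentrations at two points. Its flux is no longer a gradient, and $(I-\Delta)^{-1}$ produces a nonlocal term without a sign. The results we know for this case rely on integral estimates, under conditions that depend on the dimension. For $\tau=0$, the method of Wang \cite{W} requires $\inf\gamma|\phi'|/\phi^2>\frac n2$, which for exponential motility means $1-\alpha<\frac2n$. For $0<\alpha<1$ he obtained bounded solutions if $\gamma(v)=v^{-k}$ with $k<\frac2{n-2}$, or if $\gamma(v)=e^{-\chi v}$, $n=2$ and $\int_\Omega u_0<\frac{4\pi}\chi$. For $\tau=1$, Wang and Zheng \cite{WZ} proved boundedness when $n\leq4$ and
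\[
\inf_{v}\frac{\gamma(v)}{v\phi(v)\,(v\phi(v)+1-\gamma(v))_+}>\frac n2,
\]
a condition that excludes exponential motility. The planar problem with a quadratic logistic source was treated in \cite{JW2}.

This leaves open whether the absence of finite-time blowup is peculiar to the Laplacian structure of \eqref{local} or is a property of the model that Keller and Segel derived. We show that the latter is true for the standard motilities, and we answer the damping question of \cite{LW} for this model. To treat both issues together, we consider
\begin{equation}\label{P}
\begin{cases}
u_t=\nabla\cdot\big(\gamma(v)\nabla u+(1-\alpha)u\gamma'(v)\nabla v\big)+f(u),&x\in\Omega,\ t>0,\\
\tau v_t=\Delta v-v+u,&x\in\Omega,\ t>0,\\
\frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0,&x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad \tau v(x,0)=\tau v_0(x),&x\in\Omega,
\end{cases}
\end{equation}
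with $\tau\geq0$ and $0<\alpha<2$. We assume that
\begin{equation}\label{H1}
\gamma\in C^3([0,+\infty)),\qquad\gamma>0\ \text{ and }\ \gamma'<0\ \text{ on }[0,+\infty),\qquad\tau\gamma(0)\leq1,
\end{equation}
and
\begin{equation}\label{H2}
\gamma\gamma''\geq\Big(1-\frac\alpha2\Big)(1-\tau\gamma)|\gamma'|^2\quad\text{on }[0,+\infty).
\end{equation}
Condition \eqref{H2} holds for all $\alpha\in(0,2)$ if $\ln\gamma$ is convex. Thus for $0\leq\tau\leq1$ the motilities $e^{-\chi v}$ and $(1+v)^{-k}$ are admissible for all $\chi>0$ and $k>0$. The source, which may vanish identically, satisfies
\begin{equation}\label{Hf}
f\in C^1([0,+\infty)),\qquad f(0)=0,\qquad f(s)\leq as\quad\text{for all }s\geq0
\end{equation}
with some $a\geq0$, and the initial data satisfy
\begin{equation}\label{H0}
u_0,v_0\in W^{1,\infty}(\Omega),\qquad u_0,v_0\geq0,\qquad u_0\not\equiv0.
\end{equation}

Our main result is the following.

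\begin{theorem}\label{th1}
Let $n\geq1$, $\tau\geq0$ and $0<\alpha<2$, and assume \eqref{H1}--\eqref{H0}. Then \eqref{P} has a unique nonnegative classical solution
\[
(u,v)\in\big[C^0(\overline\Omega\times[0,+\infty))\cap C^{2,1}(\overline\Omega\times(0,+\infty))\big]^2,
\]
defined for all time. Moreover, $\|v(\cdot,t)\|_{L^\infty(\Omega)}\leq Ce^{(a+\gamma(0))t}$ for some $C>0$ and all $t>0$.
\end{theorem}

We call a solution bounded if
\begin{equation}\label{bdd}
\sup_{t>0}\big(\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\big)<+\infty.
\end{equation}
The damping needed for this is very weak and does not depend on the dimension.

\begin{theorem}\label{th2}
Under the assumptions of Theorem \ref{th1}, the following hold.
\begin{enumerate}
\item[(1)] If $\limsup_{s\to+\infty}f(s)/s<0$, then the solution is bounded. This applies to $f(u)=au-bu^\sigma$ for every $b>0$ and every $\sigma>1$.
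\item[(2)] Let $f(u)=au-bu^\sigma$ with $a>0$ and $\sigma>1$. There is $b_*>0$, independent of the initial data, such that for $b>b_*$ both $u(\cdot,t)$ and $v(\cdot,t)$ converge uniformly to $u_*:=(a/b)^{\frac1{\sigma-1}}$ as $t\to+\infty$.
\end{enumerate}
\end{theorem}

Without a source, boundedness depends on the decay of $\gamma$. We say that a solution blows up at infinite time if it is global and $\limsup_{t\to+\infty}\|u(\cdot,t)\|_{L^\infty(\Omega)}=+\infty$.

\begin{theorem}\label{th3}
Let $f\equiv0$, $0\leq\tau\leq1$ and $0<\alpha<1$. Assume \eqref{H0} and write $m=\int_\Omega u_0$.
\begin{enumerate}
\item[(1)] If $\gamma(v)=(1+v)^{-k}$ with $0<k<\frac{2n}{(2-\alpha)(n-2)_+}$, then every solution is bounded.
\item[(2)] Let $\gamma(v)=e^{-\chi v}$, $n=2$ and $m_c:=\frac{4\pi}{(1-\alpha)\chi}$. Every solution with $m<m_c$ is bounded. If $\Omega$ is simply connected, then for each $m\in(m_c,+\infty)\setminus m_c\mathbb N$ some solution of mass $m$ blows up at infinite time.
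\item[(3)] Let $\gamma(v)=e^{-\chi v}$, $n\geq3$ and let $\Omega$ be a ball. For each $m>0$ some radial solution of mass $m$ blows up at infinite time.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{th1} needs no damping, no symmetry and no smallness of the data, and none of its hypotheses involves $n$. With Theorem \ref{th3} it shows that delayed blowup, found for local sensing in \cite{BLT,FJ1,FJ2,FS1}, occurs in the whole attractive range $0<\alpha<1$. Theorem \ref{th3} also shows that the strict inequality in Theorem \ref{th2}(1) cannot be relaxed. As $\alpha\to0$, the thresholds in Theorem \ref{th3} tend to the values $\frac{n}{(n-2)_+}$ and $\frac{4\pi}{\chi}$ known for \eqref{local}.
\end{remark}

\begin{remark}
The inequality $\tau\gamma(0)\leq1$ says that the cells do not diffuse faster than the signal, and it is void for $\tau=0$. Neither this inequality nor \eqref{H2} is needed for global existence when $\alpha=0$. We do not know whether they can be removed when $\alpha>0$, and we do not claim that the range of $k$ in Theorem \ref{th3}(1) is optimal. For the singular motility $v^{-k}$, see Remark \ref{rm}.
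\end{remark}

The main new ingredient is an identity (Lemma \ref{key}) for the function
\begin{equation}\label{W}
W:=\frac{u^p}{(1-\tau\gamma(v))^{p-1}},\qquad p:=\frac2{2-\alpha}>1.
\end{equation}
For this exponent and this weight, the first order terms in $W_t-\Delta(\gamma(v)W)$ combine into squares, and we obtain $W_t\leq\Delta(\gamma(v)W)+CW$. Hence the comparison argument of Fujie and Jiang \cite{FJ1}, which is not available for $u$, can be applied to $W$. It bounds $(I-\Delta)^{-1}u^p$ pointwise. Such a bound makes diffusion act in the $L^l$ estimates like a damping term of order $p+1>2$, which is enough in every dimension. Weighted powers of $u$ and quadratic forms in $(\nabla u,\nabla v)$ have been used before under the integral sign \cite{AY,W,WZ,Wi11}, where an exponent larger than $\frac n2$ is required. The pointwise inequality allows us to work with any exponent larger than $1$.

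Section \ref{sec2} contains the local theory and a boundedness criterion in terms of $(I-\Delta)^{-1}u^q$. In Section \ref{sec3} we derive the identity and prove Theorem \ref{th1}. Theorems \ref{th2} and \ref{th3} are proved in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

From now on \eqref{H1}--\eqref{H0} are in force. The symbols $C$ and $C_i$ stand for positive constants independent of $t$, and the numbering restarts in each proof. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\|\zeta\|_{H^1}^2=\int_\Omega(|\nabla\zeta|^2+\zeta^2)$.

\subsection{Local existence and extensibility criterion}

The following lemma is standard. It follows from Amann's theory \cite{Am} or from a fixed point argument, see \cite[Lemma 2.1]{JKW}, \cite[Lemma 3.1]{W} and \cite[Lemma 2.1]{WZ}.

\begin{lemma}[Local existence]\label{loc}
There exist $T_{max}\in(0,+\infty]$ and a unique classical solution
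\[
(u,v)\in\big[C^0(\overline\Omega\times[0,T_{max}))\cap C^{2,1}(\overline\Omega\times(0,T_{max}))\big]^2
\]
of \eqref{P} with $v\in L^\infty_{loc}([0,T_{max});W^{1,\infty}(\Omega))$. Both components are positive in $\overline\Omega\times(0,T_{max})$. If $T_{max}<+\infty$, then
\[
\limsup_{t\nearrow T_{max}}\big(\|u(\cdot,t)\|_\infty+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\big)=+\infty.
\]
\end{lemma}

After moving the origin of time slightly forward, we may assume in all a priori estimates that $u$ and $v$ are positive and belong to $C^{2,1}(\overline\Omega\times[0,T_{max}))$.

Let $A=I-\Delta$ with Neumann boundary conditions. We use repeatedly that $(\lambda-\Delta)^{-1}$ preserves order for $\lambda>0$, and that $e^{-sA}$ has a positive kernel of total mass $e^{-s}$. We also need the classical estimates
\begin{align}
\|Ae^{-sA}g\|_\infty&\leq Cs^{-1}e^{-s/2}\|g\|_\infty,\label{S1}\\
\|e^{-sA}g\|_\infty&\leq Cs^{-\frac n2}e^{-s/2}\|g\|_1,\label{S2}\\
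\|\nabla e^{-sA}g\|_\infty&\leq Cs^{-\frac12-\frac n{2l}}e^{-s/2}\|g\|_l,\label{S3}
\end{align}
valid for $s>0$, $g\in C^0(\overline\Omega)$ and $1<l<\infty$. The first expresses the analyticity of the semigroup in $C^0(\overline\Omega)$ \cite[Chapter 3]{Lun}, and for the other two see \cite[Lemma 1.3]{Wi10}. The second equation of \eqref{P} gives
\begin{equation}\label{Duh}
v(\cdot,t)=e^{-\frac t\tau A}v_0+\int_0^{t/\tau}e^{-sA}u(\cdot,t-\tau s)\,ds.
\end{equation}
For $\tau=0$ we read $t/\tau=+\infty$, so that the first term is absent and $v=A^{-1}u$.

\subsection{The upper bound of \texorpdfstring{$v$}{v}}

In the rest of this section we draw consequences from a bound of the form
\begin{equation}\label{K}
\|A^{-1}u^q(\cdot,t)\|_\infty\leq K,\qquad\text{where }q>1\text{ and }K>0.
\end{equation}
The first one excludes degeneracy of the diffusion.

\begin{lemma}\label{lv}
Suppose that \eqref{K} holds for all $t\in[0,T]$, where $T<T_{max}$. Then there is $C=C(q,\Omega)$ such that for all $t\in[0,T]$ and $s>0$,
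\begin{equation}\label{heat}
\|e^{-sA}u(\cdot,t)\|_\infty\leq C\Big(\frac Ks\Big)^{\frac1q}e^{-\frac s{2q}}
\end{equation}
and
\begin{equation}\label{vb}
\|v(\cdot,t)\|_\infty\leq e^{-t/\tau}\|v_0\|_\infty+CK^{\frac1q}.
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality and \eqref{S1},
\[
(e^{-sA}u)^q\leq e^{-sA}u^q=Ae^{-sA}(A^{-1}u^q)\leq CKs^{-1}e^{-s/2},
\]
which is \eqref{heat}. Since $q>1$, the right hand side of \eqref{heat} is integrable over $s\in(0,+\infty)$. Hence \eqref{vb} follows from \eqref{Duh}.
\end{proof}

\subsection{A Hardy type inequality}

The second consequence comes from the classical link between positive solutions and Hardy inequalities.

\begin{lemma}\label{lh}
At any time at which \eqref{K} holds, we have
\[
\int_\Omega u^q\zeta^2\leq2K\|\zeta\|_{H^1}^2\quad\text{for all }\zeta\in C^1(\overline\Omega).
\]
\end{lemma}

\begin{proof}
The function $y=A^{-1}u^q$ satisfies $0\leq y\leq K$. Testing $-\Delta y+y=u^q$ with $\zeta^2/(y+K)$, we get
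\[
\frac1{2K}\int_\Omega u^q\zeta^2\leq\int_\Omega\frac{u^q\zeta^2}{y+K}
=\int_\Omega\left(\frac{2\zeta\nabla\zeta\cdot\nabla y}{y+K}-\frac{\zeta^2|\nabla y|^2}{(y+K)^2}+\frac{y\zeta^2}{y+K}\right)
\leq\int_\Omega(|\nabla\zeta|^2+\zeta^2).\qedhere
\]
\end{proof}

\subsection{A criterion of global existence}

The testing procedure below follows \cite{LW,W}. The role of the superquadratic damping in \cite{LW} is taken over by Lemma \ref{lh}.

\begin{lemma}\label{crit}
If there are $q>1$ and $K>0$ such that \eqref{K} holds for all $t\in[0,T_{max})$, then $T_{max}=+\infty$ and the solution is bounded.
\end{lemma}

\begin{proof}
Step 1: Let $l=n+1$. We claim that $\|u(\cdot,t)\|_l$ is bounded on $[0,T_{max})$. By Lemma \ref{lv}, $v$ is bounded, so $\gamma(v)$ has a positive lower bound and $\gamma'(v)$ is bounded. Testing the first equation of \eqref{P} with $lu^{l-1}$ and using Young's inequality and \eqref{Hf}, we find
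\begin{equation}\label{Ll}
\frac d{dt}\int_\Omega u^l+C_1\int_\Omega|\nabla u^{\frac l2}|^2\leq C_2\int_\Omega u^l|\nabla v|^2+al\int_\Omega u^l.
\end{equation}
Lemma \ref{lh} with $\zeta=u^{l/2}$ gives
\[
\int_\Omega|\nabla u^{\frac l2}|^2\geq\frac1{2K}\int_\Omega u^{l+q}-\int_\Omega u^l.
\]
The Young and Gagliardo-Nirenberg inequalities give
\[
\int_\Omega u^l|\nabla v|^2\leq\int_\Omega u^{l+1}+\int_\Omega|\nabla v|^{2(l+1)}
\leq\int_\Omega u^{l+1}+C\|v\|_\infty^{l+1}\|v\|_{W^{2,l+1}(\Omega)}^{l+1}.
\]
With $\delta=\frac1{1+\tau}$, we therefore obtain from \eqref{Ll} that
\begin{equation}\label{Ll2}
\frac d{dt}\int_\Omega u^l+\delta\int_\Omega u^l+\frac{C_1}{2K}\int_\Omega u^{l+q}
\leq C_3\Big(1+\int_\Omega u^{l+1}+\|v\|_{W^{2,l+1}(\Omega)}^{l+1}\Big).
\end{equation}
Next, we have
\begin{equation}\label{MR}
\int_0^te^{\delta s}\|v\|_{W^{2,l+1}(\Omega)}^{l+1}\,ds\leq C_4+C_4\int_0^te^{\delta s}\int_\Omega u^{l+1}\,ds\quad\text{for all }t\in(0,T_{max}).
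\end{equation}
For $\tau=0$ this is elliptic regularity. For $\tau>0$ it is maximal Sobolev regularity \cite{HP} applied to $\tilde v=e^{\delta t/(l+1)}v$, which solves
\[
\tau\tilde v_t=\Delta\tilde v-\Big(1-\frac{\tau\delta}{l+1}\Big)\tilde v+e^{\frac{\delta t}{l+1}}u.
\]
The constant $C_4$ is independent of $t$ because $\frac{\tau\delta}{l+1}<1$. We multiply \eqref{Ll2} by $e^{\delta t}$, integrate and use \eqref{MR} to get
\[
e^{\delta t}\int_\Omega u^l\leq C_5+\int_0^te^{\delta s}\int_\Omega\Big(C_5+C_5u^{l+1}-\frac{C_1}{2K}u^{l+q}\Big)ds.
\]
As $q>1$, the expression in parentheses is bounded from above, and the claim follows.

Step 2: Since $l>n$, the right hand side of \eqref{S3} is integrable in $s$. Also $\|e^{-sA}v_0\|_{W^{1,\infty}(\Omega)}\leq C\|Av_0\|_l$ when $\tau>0$. Hence \eqref{Duh} and Step 1 show that $\nabla v$ is bounded in $\Omega\times(0,T_{max})$. The first equation of \eqref{P} is thus uniformly parabolic, with a bounded drift and a source not exceeding $au$. The Moser-Alikakos iteration (\cite{Al}, \cite[Lemma A.1]{TW12}) then bounds $u$ in $\Omega\times(0,T_{max})$, and Lemma \ref{loc} completes the proof.
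\end{proof}

\section{Global existence: Proof of Theorem \ref{th1}}\label{sec3}

We shall verify \eqref{K} with $q=p=\frac2{2-\alpha}$. Set
\[
\Gamma:=\gamma(v),\qquad h:=1-\tau\Gamma,\qquad z:=\frac uh.
\]
Since $v>0$, \eqref{H1} gives $0<h\leq1$. The function $W$ of \eqref{W} thus satisfies
\begin{equation}\label{Wz}
W=u^ph^{1-p}=uz^{p-1},\qquad u^p\leq W\leq z^p.
\end{equation}

\begin{lemma}\label{key}
In $\overline\Omega\times[0,T_{max})$ we have
\begin{equation}\label{id}
\begin{aligned}
W_t-\Delta(\Gamma W)=&-(p-1)W\left\{p\Gamma\Big|\nabla\ln z+\frac{\nabla\Gamma}{p\Gamma}\Big|^2+\Big(\frac{\gamma''(v)}h-\frac{|\gamma'(v)|^2}{p\gamma(v)}\Big)|\nabla v|^2\right\}\\
&+(p-1)\frac{\gamma'(v)(u-v)}hW+p\frac{f(u)}uW.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Step 1: We apply $\partial_t-\Gamma\Delta$ to $u$ and to $h$. Since $2-\alpha=\frac2p$ and $1-\alpha=\frac{2-p}p$, the first equation of \eqref{P} reads
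\begin{equation}\label{equ}
u_t-\Gamma\Delta u=\frac2p\nabla\Gamma\cdot\nabla u+\frac{2-p}pu\Delta\Gamma+f(u).
\end{equation}
Multiplying the second equation by $\gamma'(v)$ gives
\[
\tau\Gamma_t=\Delta\Gamma-\gamma''(v)|\nabla v|^2+\gamma'(v)(u-v).
\]
As $h_t-\Gamma\Delta h=-\tau\Gamma_t+\tau\Gamma\Delta\Gamma$, it follows that
\begin{equation}\label{eqh}
h_t-\Gamma\Delta h=-h\Delta\Gamma+\gamma''(v)|\nabla v|^2-\gamma'(v)(u-v).
\end{equation}
This is also valid for $\tau=0$, when both sides vanish.

Step 2: The second derivatives of $(u,h)\mapsto u^ph^{1-p}$ are
\[
W_{uu}=p(p-1)\frac W{u^2},\qquad W_{uh}=-p(p-1)\frac W{uh},\qquad W_{hh}=p(p-1)\frac W{h^2}.
\]
Since $\frac{\nabla u}u-\frac{\nabla h}h=\nabla\ln z$, the chain rule yields
\[
\frac{W_t-\Gamma\Delta W}W=p\,\frac{u_t-\Gamma\Delta u}u-(p-1)\frac{h_t-\Gamma\Delta h}h-p(p-1)\Gamma|\nabla\ln z|^2.
\]
We insert \eqref{equ} and \eqref{eqh}. The coefficients of $\Delta\Gamma$ add up to $(2-p)+(p-1)=1$, so
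\begin{equation}\label{mid}
\begin{aligned}
\frac{W_t-\Gamma\Delta W}W=&\ \Delta\Gamma+2\nabla\Gamma\cdot\nabla\ln u-p(p-1)\Gamma|\nabla\ln z|^2-(p-1)\frac{\gamma''(v)}h|\nabla v|^2\\
&+(p-1)\frac{\gamma'(v)(u-v)}h+p\frac{f(u)}u.
\end{aligned}
\end{equation}

Step 3: By \eqref{Wz}, $\nabla\ln u=\nabla\ln W-(p-1)\nabla\ln z$. Moreover, $\Gamma\Delta W+2\nabla\Gamma\cdot\nabla W+W\Delta\Gamma=\Delta(\Gamma W)$. Hence \eqref{mid} becomes
\begin{align*}
\frac{W_t-\Delta(\Gamma W)}W=&-(p-1)\Big\{p\Gamma|\nabla\ln z|^2+2\nabla\Gamma\cdot\nabla\ln z+\frac{\gamma''(v)}h|\nabla v|^2\Big\}\\
&+(p-1)\frac{\gamma'(v)(u-v)}h+p\frac{f(u)}u.
\end{align*}
Completing the square in the braces gives \eqref{id}.
\end{proof}

Since $\frac1p=1-\frac\alpha2$, hypothesis \eqref{H2} says exactly that the coefficient of $|\nabla v|^2$ in the braces of \eqref{id} is nonnegative. Therefore
\begin{equation}\label{sub}
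W_t\leq\Delta(\Gamma W)+\Big((p-1)\rho(v)-(p-1)|\gamma'(v)|z+p\frac{f(u)}u\Big)W,\qquad\rho(s):=\frac{s|\gamma'(s)|}{1-\tau\gamma(s)}.
\end{equation}
The function $\rho$ is bounded even in the borderline case $\tau\gamma(0)=1$.

\begin{lemma}\label{lrho}
We have $\rho(s)\leq\gamma(0)$ for all $s>0$, and $\rho(s)\to0$ as $s\to+\infty$.
\end{lemma}

\begin{proof}
By \eqref{H1} and \eqref{H2}, $\gamma$ is convex, so $|\gamma'|$ is nonincreasing. Using $\tau\gamma(0)\leq1$, we get
\[
s|\gamma'(s)|\leq\gamma(0)-\gamma(s)\leq\gamma(0)(1-\tau\gamma(s)).
\]
Similarly $s|\gamma'(s)|\leq2(\gamma(s/2)-\gamma(s))\to0$ as $s\to+\infty$, while $1-\tau\gamma(s)\geq1-\tau\gamma(1)>0$ for $s\geq1$.
\end{proof}

Now we apply the argument of \cite{FJ1} to \eqref{sub}.

\begin{lemma}\label{lw}
For $\lambda\in(0,1]$, let $w_\lambda:=(\lambda-\Delta)^{-1}W$. Then $A^{-1}u^p\leq w_\lambda$ and
\begin{equation}\label{wt}
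\partial_tw_\lambda\leq(\lambda-\Delta)^{-1}[\Theta_\lambda W]\quad\text{in }\overline\Omega\times[0,T_{max}),
\end{equation}
where
\[
\Theta_\lambda:=\lambda\gamma(v)+(p-1)\rho(v)+p\frac{f(u)}u-(p-1)|\gamma'(v)|z.
\]
\end{lemma}

\begin{proof}
We have $Aw_\lambda=W+(1-\lambda)w_\lambda\geq u^p$, which proves the first assertion. Since $\Gamma W$ is a function of $u$ and $v$, its normal derivative vanishes on $\partial\Omega$. Hence
\[
(\lambda-\Delta)^{-1}\Delta(\Gamma W)=\lambda(\lambda-\Delta)^{-1}(\Gamma W)-\Gamma W\leq\lambda(\lambda-\Delta)^{-1}(\Gamma W).
\]
Applying $(\lambda-\Delta)^{-1}$ to \eqref{sub} now gives \eqref{wt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemma \ref{lrho} and \eqref{Hf}, $\Theta_1\leq p(\gamma(0)+a)$. Lemma \ref{lw} therefore gives $\partial_tw_1\leq p(\gamma(0)+a)w_1$, and so
\begin{equation}\label{exp}
\|A^{-1}u^p(\cdot,t)\|_\infty\leq\|w_1(\cdot,0)\|_\infty e^{p(\gamma(0)+a)t}\quad\text{for all }t\in[0,T_{max}).
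\end{equation}
If $T_{max}$ were finite, \eqref{K} would hold on $[0,T_{max})$ with $q=p$, contradicting Lemma \ref{crit}. Thus $T_{max}=+\infty$. The estimate for $v$ follows from \eqref{exp} and Lemma \ref{lv}.
\end{proof}

\begin{remark}\label{rm}
The hypotheses on $\gamma$ are needed only on the range of $v$. For example, let $\tau=0$ and $f\equiv0$. The positivity of the Green function of $A$ gives $v\geq v_*:=c\int_\Omega u_0$ with $c=c(\Omega)>0$ (cf. \cite{AY}). Suppose that $\gamma$ is $C^3$ and satisfies $\gamma>0$, $\gamma'<0$ and \eqref{H2} on $[v_*,+\infty)$. By convexity, $\rho(v)\leq v_*|\gamma'(v_*)|+\gamma(v_*)$, so $\Theta_1$ is again bounded from above and the solution is global. This covers $\gamma(v)=v^{-k}$ for all $k>0$ and all data. It also covers motilities such as $e^{-v^2}$, which satisfy \eqref{H2} only for large $v$, when the mass is large.
\end{remark}

\section{Large time behavior}\label{sec4}

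The term $-(p-1)|\gamma'(v)|z$ in $\Theta_\lambda$ was discarded in the proof of Theorem \ref{th1}. We now use it to obtain estimates that are uniform in time.

\subsection{The damping effect}

\begin{lemma}\label{ld}
Suppose that $f(s)\leq-3\varepsilon s$ for all $s\geq s_1$, where $\varepsilon,s_1>0$. Then there is $K>0$, depending only on $\gamma,\alpha,\tau,a,\varepsilon$ and $s_1$, such that
\[
\limsup_{t\to+\infty}\|A^{-1}u^p(\cdot,t)\|_\infty<K.
\]
\end{lemma}

\begin{proof}
Let $\lambda=\min\{1,\varepsilon/\gamma(0)\}$. By Lemma \ref{lrho} there is $L>0$ with $(p-1)\rho\leq\varepsilon$ on $[L,+\infty)$. Put $C_1=p(\gamma(0)+a)+\varepsilon$, so that
\[
\Theta_\lambda+\varepsilon\leq C_1-(p-1)|\gamma'(v)|z.
\]
We claim that $(\Theta_\lambda+\varepsilon)W\leq C_2$, with $C_2$ depending only on the listed quantities.

Where $v\leq L$, we have $|\gamma'(v)|\geq|\gamma'(L)|>0$. Thus $\Theta_\lambda+\varepsilon$ can be positive only if $z\leq\frac{C_1}{(p-1)|\gamma'(L)|}$, and then $W\leq z^p$ is bounded. Where $v>L$ and $u\geq s_1$, we have $\Theta_\lambda+\varepsilon\leq3\varepsilon-3p\varepsilon<0$. Where $v>L$ and $u<s_1$, we have $W\leq s_1^p(1-\tau\gamma(L))^{1-p}$. This proves the claim.

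By \eqref{wt}, $\partial_tw_\lambda+\varepsilon w_\lambda\leq C_2/\lambda$. The lemma follows with $K=1+\frac{C_2}{\lambda\varepsilon}$.
\end{proof}

For the convergence we use the Lyapunov functional of \cite{JKW,LW}. Lemma \ref{lh} replaces the Sobolev embedding employed in \cite{LW}, so the restriction $\sigma>2-\frac2n$ made there does not arise.

\begin{proof}[Proof of Theorem \ref{th2}]
Part (1) follows from Lemmas \ref{ld} and \ref{crit}.

For part (2), let $b\geq a$, so that $u_*\leq1$ and $f(s)\leq a(s-s^\sigma)$. Then Lemma \ref{ld} applies with $\varepsilon=1$ and some $s_1=s_1(a,\sigma)$. Combining it with Lemma \ref{lv}, started at a large time, we find $t_1>0$ such that
\[
\|A^{-1}u^p\|_\infty\leq K\quad\text{and}\quad\frac{|\gamma'(v)|^2}{4\gamma(v)}\leq C_1\quad\text{for }t\geq t_1.
\]
Here $K$, $C_1$ and the constant $C_2$ below depend neither on $b$ nor on the initial data. Let
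\[
D:=\int_\Omega(u^{\sigma-1}-u_*^{\sigma-1})(u-u_*).
\]
Since $|1-\alpha|<1$, Young's inequality gives for $t\geq t_1$
\begin{equation}\label{Ly1}
\begin{aligned}
\frac d{dt}\int_\Omega\Big(u-u_*-u_*\ln\frac u{u_*}\Big)&=-u_*\int_\Omega\Big(\gamma(v)\frac{|\nabla u|^2}{u^2}+(1-\alpha)\gamma'(v)\frac{\nabla u\cdot\nabla v}u\Big)-bD\\
&\leq C_1u_*\int_\Omega|\nabla v|^2-bD.
\end{aligned}
\end{equation}
Set $\zeta=v-u_*$ and $\omega=(u+u_*)^{2-\sigma}$. For some $c_\sigma>0$ and all $x,y>0$ we have the elementary inequality $(x^{\sigma-1}-y^{\sigma-1})(x-y)\geq c_\sigma(x+y)^{\sigma-2}(x-y)^2$. Hence $\int_\Omega(u-u_*)^2/\omega\leq D/c_\sigma$. Furthermore, $\omega\leq2+u^p$ if $\sigma<2$, and $\omega\leq u_*^{2-\sigma}$ if $\sigma\geq2$. By Lemma \ref{lh}, in both cases
\[
\int_\Omega\omega\zeta^2\leq(2+2K)u_*^{-(\sigma-2)_+}\|\zeta\|_{H^1}^2.
\]
Testing the second equation of \eqref{P} with $\zeta$ gives $\frac\tau2\frac d{dt}\int_\Omega\zeta^2+\|\zeta\|_{H^1}^2=\int_\Omega(u-u_*)\zeta$. By the Cauchy-Schwarz and Young inequalities, it follows that
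\begin{equation}\label{Ly2}
\tau\frac d{dt}\int_\Omega\zeta^2+\|\zeta\|_{H^1}^2\leq C_2u_*^{-(\sigma-2)_+}D.
\end{equation}
Adding $C_1u_*$ times \eqref{Ly2} to \eqref{Ly1}, we obtain
\[
\frac d{dt}\int_\Omega\Big(u-u_*-u_*\ln\frac u{u_*}+C_1u_*\tau\zeta^2\Big)\leq-\Big(b-C_1C_2u_*^{1-(\sigma-2)_+}\Big)D.
\]
The number $u_*^{1-(\sigma-2)_+}$ equals $u_*$ if $\sigma\leq2$ and $bu_*^2/a$ if $\sigma>2$. Since $u_*\to0$ as $b\to+\infty$, the last bracket is positive for all $b$ larger than some $b_*\geq a$. For such $b$ we get $\int_{t_1}^\infty D\,dt<+\infty$, because the functional on the left is nonnegative.

By \eqref{bdd} and the H\"older estimates of \cite{PV}, $u$ is uniformly continuous on $\overline\Omega\times[1,+\infty)$. Hence $D$ is uniformly continuous, and so $D(t)\to0$. Every uniform limit of a sequence $u(\cdot,t_j)$ with $t_j\to+\infty$ therefore equals $u_*$. By the Arzel\`a-Ascoli theorem, $\|u(\cdot,t)-u_*\|_\infty\to0$. The convergence of $v$ follows from \eqref{Duh}.
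\end{proof}

\subsection{Algebraic motility without damping}

\begin{proof}[Proof of Theorem \ref{th3}(1)]
Step 1: Write $V=1+v$ and $w=w_1$. We have $|\gamma'(v)|=kV^{-k-1}$ and
\[
h\geq1-V^{-k}\geq\min\{k,1\}\frac vV,
\]
so that $\rho(v)\leq CV^{-k}$. Thus $\Theta_1\leq C_1V^{-k}-2C_2V^{-k-1}z$ with $2C_2=(p-1)k$. The quantity $(C_1V^{-k}-C_2V^{-k-1}z)W$ is positive only if $z<C_1V/C_2$, and then it is at most $C_3V^{p-k}$ by \eqref{Wz}. Hence \eqref{wt} gives
\begin{equation}\label{alg}
w_t+C_2A^{-1}[V^{-k-1}zW]\leq C_3A^{-1}[V^{p-k}].
\end{equation}

Step 2: By the assumption on $k$, we can fix a real number $d>2$ with $d\geq n$ and $(d-2)k<dp$. Indeed, we take $d=n$ if $n\geq3$, and $d$ close to $2$ otherwise. Let $T>0$ and $N=\max_{\overline\Omega\times[0,T]}w$. By Lemma \ref{crit} it suffices to bound $N$ independently of $T$, so we may assume $N>\max\{1,\|w(\cdot,0)\|_\infty\}$. Define $r\in(0,1)$ by $N=r^{2-dp}$. From \eqref{heat}, \eqref{S2} and the conservation of mass we get
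\[
\|e^{-sA}u(\cdot,t)\|_\infty\leq C\min\big\{(N/s)^{\frac1p},\,s^{-\frac d2}\big\}\quad\text{for }s>0,\ t\in[0,T].
\]
We integrate in $s$, using the first bound on $(0,r^2)$ and the second on $(r^2,+\infty)$. In view of \eqref{Duh}, this yields
\begin{equation}\label{Vr}
V+A^{-1}u\leq C_4r^{2-d}\quad\text{in }\overline\Omega\times[0,T].
\end{equation}

Step 3: Let $w(x_0,t_0)=N$. Then $t_0>0$ and $w_t(x_0,t_0)\geq0$. Since $W=u^{\frac1p}(zW)^{\frac{p-1}p}$, H\"older's inequality gives $w^p\leq(A^{-1}u)(A^{-1}[zW])^{p-1}$. By \eqref{Vr}, therefore,
\[
A^{-1}[zW](x_0,t_0)\geq\Big(\frac{r^{p(2-dp)}}{C_4r^{2-d}}\Big)^{\frac1{p-1}}=C_5r^{2-d(p+1)}.
\]
Evaluating \eqref{alg} at $(x_0,t_0)$ and using $1\leq V\leq C_4r^{2-d}$, we find
\[
r^{(d-2)(k+1)}\,r^{2-d(p+1)}\leq C_6r^{-(d-2)(p-k)_+},\quad\text{that is,}\quad r^{(d-2)\max\{k,p\}-dp}\leq C_6.
\]
The last exponent is negative and $C_6$ does not depend on $T$. So $r$ is bounded from below, and $N$ from above, independently of $T$.
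\end{proof}

\subsection{Exponential motility without damping}

Let $\gamma(v)=e^{-\chi v}$, $f\equiv0$ and $\xi:=(1-\alpha)\chi>0$. The first equation of \eqref{P} takes the form $u_t=\nabla\cdot(\gamma(v)u\nabla(\ln u-\xi v))$. As in the case $\alpha=0$ \cite{FJ1,JW1}, the system therefore shares with the minimal model the energy
\[
F(u,v):=\int_\Omega\Big(u\ln u-\xi uv+\frac\xi2(|\nabla v|^2+v^2)\Big).
\]
Indeed, testing the two equations with $\ln u-\xi v$ and $\xi v_t$ gives
\begin{equation}\label{F}
\frac d{dt}F(u,v)=-4\int_\Omega\gamma(v)e^{\xi v}\big|\nabla\sqrt{ue^{-\xi v}}\big|^2-\xi\tau\int_\Omega v_t^2.
\end{equation}

\begin{lemma}\label{lsub}
If $n=2$ and $\xi m<4\pi$, then the solution is bounded.
\end{lemma}

\begin{proof}
We use the Trudinger-Moser inequality as in \cite{NSY}: for each $\varepsilon>0$ there is $C_\varepsilon>0$ such that
\begin{equation}\label{TM}
\ln\int_\Omega e^{|\psi|}\leq\Big(\frac1{8\pi}+\varepsilon\Big)\|\nabla\psi\|_2^2+C_\varepsilon(1+\|\psi\|_1)\quad\text{for all }\psi\in H^1(\Omega).
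\end{equation}
Integrating the second equation of \eqref{P} shows that $\|v\|_1$ is bounded. By Jensen's inequality, $\int_\Omega(u\ln u-\xi uv)\geq m\ln m-m\ln\int_\Omega e^{\xi v}$. Hence
\[
F(u,v)\geq\xi\Big(\frac12-\xi m\Big(\frac1{8\pi}+\varepsilon\Big)\Big)\|\nabla v\|_2^2-C.
\]
For small $\varepsilon$ the coefficient is positive, so \eqref{F} bounds $\|\nabla v\|_2$. Then \eqref{TM} bounds $\int_\Omega e^{p\chi v}$.

Next we integrate \eqref{sub} over $\Omega$. Using $\rho\leq1$ and $W\leq z^p$, we get
\[
\frac d{dt}\int_\Omega W+\int_\Omega W\leq\int_\Omega\big(p-(p-1)\chi e^{-\chi v}z\big)W\leq C_1\int_\Omega e^{p\chi v}\leq C_2.
\]
Thus $\|u\|_p$ is bounded. Fix $q\in(1,p)$. Then $A^{-1}u^q$ is bounded in $W^{2,p/q}(\Omega)$, which embeds into $L^\infty(\Omega)$ because $n=2$. Lemma \ref{crit} finishes the proof.
\end{proof}

The steady states of mass $m$ are the pairs $(u_s,v_s)$ with
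\begin{equation}\label{st}
Av_s=u_s=\frac{me^{\xi v_s}}{\int_\Omega e^{\xi v_s}}.
\end{equation}
They are also those of the minimal model. We quote two known facts about them, rescaled by $(u,v)\mapsto(\xi u,\xi v)$. Case (i) is from Horstmann and Wang \cite{HW} (see also \cite{JW1}), and case (ii) is from Winkler \cite[Section 3]{Wi10}.

\begin{lemma}\label{lst}
Assume one of the following:
\begin{enumerate}
\item[(i)] $n=2$, $\Omega$ is simply connected and $\xi m\in(4\pi,+\infty)\setminus4\pi\mathbb N$;
\item[(ii)] $n\geq3$, $\Omega$ is a ball, $m>0$, and all functions considered are radial.
\end{enumerate}
Then the infimum $F_*$ of $F$ over the classical solutions of \eqref{st} is finite, and there are smooth positive functions $u_0,v_0$ with $\int_\Omega u_0=m$ and $F(u_0,v_0)<F_*$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th3}(2) and (3)]
Boundedness for $m<m_c$ is Lemma \ref{lsub}. For the remaining assertions we follow \cite{HW,Wi10} and take $(u_0,v_0)$ from Lemma \ref{lst}. If $\tau=0$, we replace $v_0$ by $A^{-1}u_0$, which minimizes $F(u_0,\cdot)$. The solution is global by Theorem \ref{th1}, and in case (ii) it is radial by uniqueness.

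Suppose that $u$ is bounded. Then \eqref{bdd} holds by Lemma \ref{crit}, so $\gamma(v)$ has a positive lower bound and $F(u,v)$ is bounded from below. By \eqref{F} there are $t_j\to+\infty$ along which
\[
\big\|\nabla\sqrt{ue^{-\xi v}}\big\|_2+\|\tau v_t\|_2\to0.
\]
The H\"older estimates of \cite{PV} for $u$ and Schauder estimates for $v$ show that a subsequence of $(u,v)(\cdot,t_j)$ converges in $C^0(\overline\Omega)\times C^2(\overline\Omega)$ to some $(u_s,v_s)$. The limit satisfies $Av_s=u_s$ and $\int_\Omega u_s=m$, and $u_se^{-\xi v_s}$ is constant. It thus solves \eqref{st}, whereas $F(u_s,v_s)\leq F(u_0,v_0)<F_*$. This contradiction shows that the solution blows up at infinite time.
\end{proof}

\end{document}
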